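\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\ww}{W^{s,p}(\R^n)}
\newcommand{\wwz}{W^{s,p}_0(\Omega)}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Minimizing Sequences and Wiener's Theorem\\ for a Nonlocal Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the resolutivity theorem of Lindgren and Lindqvist for the fractional $p$-Laplacian with a bounded right-hand side. Each Perron solution is trapped between two minimizing sequences of the same variational integral.
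\end{abstract}

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}
(-\Delta_p)^s u=f & \text{in } \Omega,\\
u=g & \text{in } \R^n\setminus\Omega,
\end{cases}
\end{equation}
for the fractional $p$-Laplacian
\[
(-\Delta_p)^su(x)=2\,\mathrm{PV}\!\int_{\R^n}\frac{\Phi(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,
\qquad \Phi(t)=|t|^{p-2}t.
\]
The standing assumptions are:
\begin{itemize}
\item $n\ge1$, $0<s<1$ and $1<p<\infty$;
\item $\Omega\subset\R^n$ is any bounded domain;
\item $f\in L^\infty(\Omega)$, and $g$ is bounded and continuous on $\R^n$.
\end{itemize}

Perron's method \cite{Per23} offers two candidates for a solution: the infimum $\overline\h_g$ of an upper class and the supremum $\underline\h_g$ of a lower class (see Section~\ref{sec:perron}). For the Laplacian they agree, by a theorem of Wiener \cite{Wie25}. This was extended to equations of $p$-Laplace type in \cite{LM85} and \cite{Kil89}, and to problem \eqref{dir} by Lindgren and Lindqvist \cite{LL17}. Our aim is a simpler proof of their result.

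\begin{thm}[Wiener's theorem, \cite{LL17}]\label{Wiener}
$\underline\h_g=\overline\h_g$ at every point of $\R^n$.
\end{thm}

The theorem follows by uniform approximation from a statement about the variational integral
\[
J(w)=\frac1p[w]^p-\int_\Omega fw\,dx,\qquad
[w]^p=\iint_Q\frac{|w(x)-w(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,
\]
where $Q=(\Omega\times\R^n)\cup(\R^n\times\Omega)$. Pairs of exterior points are left out, as in \cite{BBK24}, so every bounded smooth $g$ has $[g]<\infty$, whatever it does at infinity.

\begin{thm}\label{sobolev}
Suppose in addition that $[g]<\infty$. Then both Perron solutions equal the minimizer $H$ of $J$ in $g+\wwz$. Here $H$ is taken continuous in $\Omega$ and equal to $g$ outside $\Omega$.
\end{thm}

The idea is as follows. Exhaust $\Omega$ by subdomains $D_j$, and minimize $J$ in $g+\wwz$ under a side condition:
\[
h_j:\quad w=g\ \text{ outside } D_j,\qquad\qquad
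v_j:\quad w\ge g\ \text{ outside } D_j.
\]
Every function in $g+C_0^\infty(\Omega)$ meets both conditions when $j$ is large. So both sequences are minimizing for $J$, and both tend to $H$. Each $v_j$ gives a member of the upper class, while any member of that class lies above $h_j-\e$ for large $j$. Hence
\[
H=\lim h_j\ \le\ \overline\h_g\ \le\ \lim v_j=H.
\]
To make this hold at every point we need just one regularity lemma, which is proved by a single comparison and without iteration.

In \cite{LL17} the solution of an obstacle problem is lowered by successive Poisson modifications. That argument rests on lengthy barrier calculations, and on H\"older estimates, a Caccioppoli inequality and the semicontinuity of supersolutions taken from other papers. For $f=0$ and measurable kernels, Perron's method is developed in \cite{KKP17} and \cite{BBK24}. The resolutivity proof in \cite{BBK24}, like its local counterpart in \cite{BBM20}, goes through capacity, the Kellogg property and a convergence theorem for obstacle problems. It also covers perturbations of $g$ on sets of capacity zero. We treat neither such perturbations nor general kernels. On the other hand, we use none of the results just listed and no Poisson modification. Only basic real and functional analysis is assumed; even the inequality $\underline\h_g\le\overline\h_g$ comes out of the proof.

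Several ingredients have predecessors. The $h_j$ are Wiener's classical approximations. For the Laplacian, approximation from inside is used to identify the variational and Perron solutions in \cite{AD08} and, by a short convexity argument, in \cite{Gan25}. Obstacles that become inactive on compact subsets appear in the resolutivity proof of Avelin and Parviainen \cite{AP26} for the $p$-parabolic equation, in a double limit. The regularity lemma is a qualitative form of Silvestre's argument \cite{Sil06}, which was adapted to this operator in \cite{IMS16}; for continuity at the boundary see also \cite{KKP16}. Our contribution is the squeeze between two minimizing sequences, and the observation that so little regularity theory suffices for it.

\section{Preliminaries}

\paragraph{Spaces and notation.}
Write $d\mu=|x-y|^{-n-sp}\,dx\,dy$ and
\[
\E(u,\phi)=\iint_{\R^n\times\R^n}\Phi\bigl(u(x)-u(y)\bigr)\bigl(\phi(x)-\phi(y)\bigr)\,d\mu.
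\]
As in \cite{LL17}, $\wwz$ is the closure of $C_0^\infty(\Omega)$ in $\ww$. By mollification it contains every $\phi\in\ww$ with compact support in $\Omega$. We have
\begin{equation}\label{kappa}
\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{n+sp}}\ \ge\ \kappa:=\int_{|z|>\diam\Omega}\frac{dz}{|z|^{n+sp}}\qquad\text{for } x\in\Omega.
\end{equation}
Thus $2\kappa\|\phi\|_{L^p}^p\le[\phi]^p$ for $\phi\in\wwz$, and $[\,\cdot\,]$ is an equivalent norm on this reflexive space.

We shall twice use the usual monotonicity argument (cf.\ Lemma~9 in \cite{LL14}). The integrand of $\E(u,\phi)-\E(b,\phi)$ is
\begin{equation}\label{mono}
I(x,y)=\Bigl\{\Phi\bigl(u(x)-u(y)\bigr)-\Phi\bigl(b(x)-b(y)\bigr)\Bigr\}\bigl(\phi(x)-\phi(y)\bigr).
\end{equation}
\emph{If $\phi=(u-b)_+$ at $x$ and at $y$, then $I(x,y)>0$ unless $\phi(x)=\phi(y)$.} Indeed, $\phi(x)>\phi(y)$ forces $u(x)-u(y)>b(x)-b(y)$, and $\Phi$ is strictly increasing.

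\paragraph{Weak solutions.}
A \emph{local weak solution} in an open set $G\subset\Omega$ is a function $h\in W^{s,p}_{\rm loc}(G)\cap L^\infty(\R^n)$ with $\E(h,\phi)=\int f\phi\,dx$ for all $\phi\in C_0^\infty(G)$. For compact $K\subset G$, the difference $h(x)-h(y)$ lies in $L^p(K\times\R^n,\mu)$. By H\"older's inequality and mollification, every $\phi\in\ww$ with compact support in $G$ is therefore a valid test function.

\paragraph{Existence.}
From here until the end of the proof of Theorem~\ref{sobolev} we assume $[g]<\infty$. For an open set $D\subset\subset\Omega$ put
\begin{align*}
\A&=g+\wwz,\\
\A^{\ge}(D)&=\{w\in\A:\ w\ge g\ \text{a.e.\ outside } D\},\\
\A^{=}(D)&=\{w\in\A:\ w=g\ \text{a.e.\ outside } D\}.
\end{align*}
Fix a number $N>\|g\|_\infty$ with $2\kappa(N-\|g\|_\infty)^{p-1}>\|f\|_\infty$.

\begin{lemma}\label{exist}
In each of the three classes $J$ has a unique minimizer $w$. It satisfies $|w|\le N$ a.e.\ and
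\begin{equation}\label{EL}
\E(w,\phi)=\int f\phi\,dx\quad\text{for all $\phi\in\ww$ vanishing a.e.\ outside $D$.}
\end{equation}
\end{lemma}

\begin{proof}
The classes are closed and convex and contain $g$. On $\A$ the functional $J$ is continuous, strictly convex and coercive. So there is a unique minimizer $w$, and differentiating $J(w+t\phi)$ at $t=0+$ gives
\begin{equation}\label{VI}
\E(w,\phi)\ge\int f\phi\,dx\qquad\text{whenever $w+\phi$ lies in the class.}
\end{equation}
For $\phi$ as in \eqref{EL} this applies to both $\phi$ and $-\phi$, which proves \eqref{EL}.

Next let $\phi=(w-N)_+$, and take $\varphi_k\in C_0^\infty(\Omega)$ with $\varphi_k\to w-g$ in $\ww$. The functions $(g+\varphi_k-N)_+$ have compact support in $\Omega$, are bounded in $\wwz$, and tend to $\phi$ in $L^p$. Hence $\phi\in\wwz$, and $w-\phi=\min\{w,N\}$ lies in the class. The integrand of $\E(w,\phi)$ is nonnegative. Keeping only the pairs with one point outside $\Omega$, we get from \eqref{kappa} and \eqref{VI}
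\[
2\kappa(N-\|g\|_\infty)^{p-1}\int\phi\,dx\ \le\ \E(w,\phi)\ \le\ \|f\|_\infty\int\phi\,dx.
\]
Thus $\phi=0$. The competitor $\max\{w,-N\}$ gives $w\ge-N$ in the same way.
\end{proof}

\paragraph{Pointwise values.}
To a bounded $w\in\A$ we attach the everywhere defined function
\[
\hat w(x)=\lim_{r\to0}\,\essinf_{B_r(x)}w\quad\text{for } x\in\Omega,\qquad
\hat w(x)=g(x)\quad\text{for } x\notin\Omega.
\]
It is lower semicontinuous in $\Omega$, and $\hat w\le w$ a.e.\ by Lebesgue's differentiation theorem. In every open ball $B\subset\Omega$,
\begin{equation}\label{hat}
\essinf_Bw\ \le\ \hat w\ \le\ \esssup_Bw.
\end{equation}
Consequently $\hat w$ is continuous at each $x\in\Omega$ where $\essosc_{B_r(x)}w\to0$ as $r\to0$, and $\hat w=w$ at almost all such points.

\section{Continuity and the Exterior Sphere Condition}

Our comparison function is
\[
\psi(x)=\min\{|x|,2\}^{q},\qquad q=\frac{p}{p-1}.
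\]
A short calculation, postponed to Section~\ref{sec:calc}, gives a constant $C_0=C_0(n,s,p)$ such that
\begin{equation}\label{bump}
|\E(\psi,\phi)|\le C_0\int|\phi|\,dx\quad\text{for all $\phi\in\ww$ vanishing a.e.\ outside $B_1$.}
\end{equation}
The next lemma treats interior and boundary points together.

\begin{lemma}\label{osc}
Let $D\subset\subset\Omega$ be open, and let $\mathcal W$ be a family of functions $w\in\A$ satisfying $|w|\le N$ and \eqref{EL}. Suppose that either
\begin{itemize}
\item[\rm(a)] $x_0\in D$, or
\item[\rm(b)] $x_0\in\partial D$ lies on the boundary of an open ball disjoint from $D$, and $\mathcal W\subset\A^=(D)$.
\end{itemize}
Then
\[
\omega(r):=\sup_{w\in\mathcal W}\ \essosc_{B_r(x_0)}w\ \longrightarrow\ 0\qquad\text{as } r\to0.
\]
\end{lemma}

\begin{proof}
Let $x_0=0$, and suppose that $\omega(r)$ decreases to a limit $2a>0$ as $r\to0$. Note that $a\le N$. We shall choose small positive numbers $\delta$, $R$, $r$, in this order and independently of $w$. To begin with we require
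\[
2^{q+2}\delta\le a/8,\qquad B_R\subset\Omega,\qquad \omega(R)\le2a+2\delta,\qquad r<R/2.
\]
In case (a) we also require $B_R\subset D$. In case (b) we require that $|g-g(0)|\le a/2$ in $B_R$ and that the exterior ball covers at least a third of $B_r$.

Let $w\in\mathcal W$. There is a constant $m$ with $|w-m|\le a+\delta$ a.e.\ in $B_R$. Put $u=\pm(w-m)$. In case (a) choose the sign so that $u\le0$ on at least half of $B_r$, and in case (b) so that $\pm(g(0)-m)\le0$. In both cases $u\le a/2$ a.e.\ in $B_R\setminus D$, and the set
\[
S=\{y\in B_r:\ u(y)\le a/2\}
\]
has measure $|S|\ge|B_r|/3$. We compare $u$ with
\[
b(x)=a-3\delta+4\delta\,\psi(x/r).
\]
This function is at least $3a/4$ everywhere and at least $a+\delta$ outside $B_r$, and its oscillation is at most $a/8$. Let $\phi=(u-b)_+$ in $B_R$ and $\phi=0$ elsewhere. Then $\phi$ vanishes a.e.\ outside $B_r\cap D$, and so $\phi\in\ww$. By \eqref{EL} and the rescaled form of \eqref{bump},
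\begin{equation}\label{above}
\E(u,\phi)-\E(b,\phi)\le\bigl(\|f\|_\infty+C_0(4\delta)^{p-1}r^{-sp}\bigr)\int\phi\,dx.
\end{equation}

We now bound the integrand $I$ of the left-hand side, given by \eqref{mono}, from below.
\begin{itemize}
\item On $B_R\times B_R$ we have $I\ge0$.
\item If $\phi(x)>0$ and $y\in S$, then $\phi(y)=0$ and $u(x)-u(y)\ge a/4$. Hence $I\ge\bigl((a/4)^{p-1}-(a/8)^{p-1}\bigr)\phi(x)$ on $B_r\times S$, where $|x-y|\le2r$.
\item If $y\notin B_R$, then $|I|\le2(2N)^{p-1}\phi(x)$, and $|x-y|\ge R/2$ wherever $\phi(x)>0$. The case $x\notin B_R$ is symmetric.
\end{itemize}
Integration gives, with positive constants $c_1$ and $C_1$ depending only on $n,s,p$,
\begin{equation}\label{below}
\E(u,\phi)-\E(b,\phi)\ge\bigl(c_1a^{p-1}r^{-sp}-C_1N^{p-1}R^{-sp}\bigr)\int\phi\,dx.
\end{equation}
Fix $\delta$ so that $C_0(4\delta)^{p-1}\le\frac12c_1a^{p-1}$. Then fix $R$, and finally take $r$ so small that
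\[
\tfrac12c_1a^{p-1}r^{-sp}>\|f\|_\infty+C_1N^{p-1}R^{-sp}.
\]
Now \eqref{above} and \eqref{below} force $\phi=0$. Since $\psi\le1/4$ in $B_{1/4}$, we obtain
\[
-a-\delta\le u\le b\le a-2\delta\qquad\text{a.e.\ in } B_{r/4}.
\]
This holds for every $w\in\mathcal W$. Hence $\omega(r/4)\le2a-\delta$, a contradiction.
\end{proof}

\section{Perron's Method}\label{sec:perron}

We recall the definitions of \cite{LL17}. The \emph{upper class} $\U_g$ is the set of lower semicontinuous functions $v:\R^n\to(-\infty,\infty]$ with two properties:
\begin{itemize}
\item[(i)] $v\ge g$ in $\R^n\setminus\Omega$;
\item[(ii)] if $G\subset\subset\Omega$ is a domain, $h\in C(\overline G)$ is a local weak solution in $G$, and $h\le v$ in $\R^n\setminus G$, then $h\le v$ in $G$.
\end{itemize}
The conditions on $\liminf v$ at $\partial\Omega$ and $\partial G$ that are also listed in \cite{LL17} follow by semicontinuity. A function $u$ is in the \emph{lower class} $\mathscr L_g$ when $-u$ is in the upper class for the data $-f$, $-g$. The Perron solutions are
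\[
\overline\h_g(x)=\inf_{v\in\U_g}v(x),\qquad \underline\h_g(x)=\sup_{u\in\mathscr L_g}u(x),\qquad x\in\R^n.
\]

The following lemma needs no regularity theory, because only the trivial inequality $\hat w\le w$ a.e.\ enters.

\begin{lemma}\label{upper}
If $w$ is the minimizer of $J$ in $\A^\ge(D)$, then $\hat w\in\U_g$.
\end{lemma}

\begin{proof}
We have $\hat w=g$ on $\R^n\setminus\Omega$, and $\hat w\ge g$ in its open neighbourhood $\R^n\setminus\overline D$. So $\hat w$ is lower semicontinuous in all of $\R^n$ and satisfies (i).

Let $G$ and $h$ be as in (ii), with $v=\hat w$, and let $\e>0$. The set $\{x\in\overline G: h(x)\ge\hat w(x)+\e\}$ is compact and misses $\partial G$. Outside this set, $h<\hat w+\e\le w+\e$ a.e. Hence $\phi=(h-w-\e)_+$ has compact support in $G$ and belongs to $\ww$. Since $w+\phi\in\A^\ge(D)$, inequality \eqref{VI} yields
\[
\E(h,\phi)=\int f\phi\,dx\le\E(w,\phi)=\E(w+\e,\phi).
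\]
By the observation after \eqref{mono}, $\phi$ is constant a.e., so $\phi=0$. As $\e$ was arbitrary, $h\le w$ a.e. Since $h$ is continuous in $G$, it follows that $h\le\hat w$ at every point of $G$.
\end{proof}

\section{Wiener's Resolutivity Theorem}

\paragraph{The exhaustion.}
Fix a point of $\Omega$. For large $j$, let $D_j$ be the component of $\{x:\dist(x,\R^n\setminus\Omega)>1/j\}$ that contains this point. The domains $D_j\subset\subset\Omega$ increase to $\Omega$, so each compact subset of $\Omega$ lies in $D_j$ for all large $j$. A point $\xi\in\partial D_j$ has distance exactly $1/j$ from some $y\notin\Omega$. Then $B_{1/j}(y)$ is an exterior ball at $\xi$, as required in Lemma~\ref{osc}(b).

\begin{proof}[Proof of Theorem~\ref{sobolev}]
Let $H$, $v_j$ and $h_j$ be the minimizers of $J$ in $\A$, $\A^\ge(D_j)$ and $\A^=(D_j)$, respectively.

\medskip\noindent\emph{Step 1: Both sequences converge to $H$.}
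If $\varphi\in C_0^\infty(\Omega)$, then $g+\varphi\in\A^=(D_j)$ for large $j$, and then
\[
J(H)\le J(v_j)\le J(h_j)\le J(g+\varphi).
\]
By density, the infimum of the right-hand side over $\varphi$ is $J(H)$. So both sequences are minimizing in $\A$. They are bounded by coercivity, and each weak limit point is a minimizer by convexity. Since the minimizer is unique, $v_j$ and $h_j$ tend to $H$ weakly in $L^p(\Omega)$.

Let $x\in\Omega$, say $x\in D_k$. Apply Lemma~\ref{osc}(a) in $D_k$ to the family consisting of $H$ and all $v_j$, $h_j$ with $j\ge k$. For $w_j=v_j$ or $w_j=h_j$ and small $r$, \eqref{hat} gives
\[
|\hat w_j(x)-\hat H(x)|\le2\omega(r)+\frac1{|B_r|}\biggl|\int_{B_r(x)}(w_j-H)\,dy\biggr|.
\]
Let $j\to\infty$ and then $r\to0$. Outside $\Omega$ all these functions equal $g$. Therefore
\begin{equation}\label{conv}
\lim_{j\to\infty}\hat v_j=\hat H=\lim_{j\to\infty}\hat h_j\qquad\text{everywhere in }\R^n.
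\end{equation}
The lemma also shows that $\hat H$ is continuous in $\Omega$ and equals $H$ a.e.

\medskip\noindent\emph{Step 2: $\overline\h_g\le\hat H$.}
By Lemma~\ref{upper} we have $\overline\h_g\le\hat v_j$ for each $j$. Now use \eqref{conv}.

\medskip\noindent\emph{Step 3: $\overline\h_g\ge\hat H$.}
The function $\hat h_j$ equals $g$ outside $\overline{D_j}$. By Lemma~\ref{osc}, applied to $\mathcal W=\{h_j\}$, it is continuous at every point of $\overline{D_j}$ and equals $h_j$ a.e. Approaching $\partial D_j$ through the exterior balls, we see that $\hat h_j=g$ there too. Thus $\hat h_j\in C(\R^n)$ is a local weak solution in $D_j$, and $\hat h_j=g$ in $\R^n\setminus D_j$.

Let $v\in\U_g$ and $\e>0$. The closed set $\{v\le g-\e\}$ lies in $\Omega$ by (i), hence in $D_j$ for large $j$. For such $j$ we have $\hat h_j-\e\le v$ outside $D_j$, and so everywhere by (ii). By \eqref{conv}, $\hat H-\e\le v$. Since $v$ and $\e$ were arbitrary, $\hat H\le\overline\h_g$.

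\medskip
We have shown that $\overline\h_g=\hat H$. Replacing $(f,g)$ by $(-f,-g)$ replaces the minimizer by $-H$, and so $\underline\h_g=\hat H$ as well.
\end{proof}

\paragraph{The resolutivity.}
We now drop the assumption $[g]<\infty$.

\begin{proof}[Proof of Theorem~\ref{Wiener}]
Using a partition of unity, choose $g_k\in C^\infty(\R^n)$ with $|g-g_k|\le1/k$ in $\R^n$. Each $g_k$ is bounded, and is Lipschitz near $\overline\Omega$, so $[g_k]<\infty$. Let $H_k$ be the common Perron solution for $g_k$ given by Theorem~\ref{sobolev}. Adding a constant to a solution gives a solution. Hence $v+1/k\in\U_g$ when $v\in\U_{g_k}$, and the same holds with $g$ and $g_k$ interchanged. The lower classes behave likewise. It follows that
\[
|\overline\h_g-H_k|\le1/k\quad\text{and}\quad|\underline\h_g-H_k|\le1/k\qquad\text{in }\R^n.
\]
Let $k\to\infty$.
\end{proof}

\paragraph{The equation.}
We never needed to know that the Perron solutions satisfy the equation. This result of \cite{LL17} can be recovered afterwards, by a standard cut-off argument.

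\begin{cor}
The function $\h_g=\overline\h_g=\underline\h_g$ equals $g$ outside $\Omega$ and is a continuous local weak solution in $\Omega$.
\end{cor}

\begin{proof}
The $H_k$ are continuous local weak solutions in $\Omega$ and tend to $\h_g$ uniformly in $\R^n$; say $|H_k|\le M$. Only the equation remains to be checked. Given a compact $K\subset\Omega$, take $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $K$, and test the equation for $H_k$ with $\eta^pH_k$. Put $t=H_k(x)-H_k(y)$. If $\eta(x)\ge\eta(y)$, the integrand is at least
\[
|t|^p\eta(x)^p-pM\bigl(|t|\eta(x)\bigr)^{p-1}|\eta(x)-\eta(y)|
\ \ge\ \tfrac12|t|^p\eta(x)^p-C_pM^p|\eta(x)-\eta(y)|^p,
\]
by Young's inequality. The other case is symmetric. So $H_k(x)-H_k(y)$ is bounded in $L^p(K\times\R^n,\mu)$, and $\h_g\in W^{s,p}_{\rm loc}(\Omega)$ by Fatou's lemma. The functions $\Phi(H_k(x)-H_k(y))$ are bounded in $L^{p/(p-1)}(K\times\R^n,\mu)$ and converge pointwise, hence weakly. The equation therefore passes to the limit for test functions supported in $K$.
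\end{proof}

\section{The Explicit Comparison Function}\label{sec:calc}

It remains to verify \eqref{bump}. When $p<2$, smoothness alone does not guarantee that $(-\Delta_p)^s\psi$ is bounded near a critical point. Suitable powers of $|x|$ are a known remedy, cf.\ \cite{KKL19}. The relation $(q-1)(p-1)=1$ allows one calculation for all $p$.

\begin{proof}[Proof of \eqref{bump}]
Let $0<|x|<1$ and $|z|<1$, and put
\[
t=|x+z|-|x|,\qquad \tau=\frac{x\cdot z}{|x|}.
\]
Then $|t|,|\tau|\le|z|$. From $2x\cdot(x+z)\le2|x||x+z|\le|x|^2+|x+z|^2$ we get
\[
0\le t-\tau\le\frac{|z|^2}{2|x|}.
\]
By the mean value theorem, $\psi(x+z)-\psi(x)=q\rho^{q-1}t$ for some $\rho\ge0$ with $\bigl|\rho-|x|\bigr|\le|z|$. Hence
\[
\Phi\bigl(\psi(x+z)-\psi(x)\bigr)=q^{p-1}\rho\,\Phi(t).
\]
For $\tau\ne0$ we have
\[
|\Phi(t)-\Phi(\tau)|\le C\bigl(|z|^{p-2}+|\tau|^{p-2}\bigr)|t-\tau|.
\]
If $p\ge2$, this is the mean value theorem. If $p<2$, it follows by homogeneity from the boundedness of $(\Phi(\sigma)-1)/(\sigma-1)$ on $\R\setminus\{1\}$. Altogether,
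\[
\Bigl|\Phi\bigl(\psi(x+z)-\psi(x)\bigr)-q^{p-1}|x|\,\Phi(\tau)\Bigr|\le C\bigl(|z|^{p}+|\tau|^{p-2}|z|^2\bigr).
\]
In polar coordinates, the integral of the right-hand side against $|z|^{-n-sp}\,dz$ over $B_1$ equals
\[
C\int_0^1r^{p-sp-1}\,dr\int_{S^{n-1}}\bigl(1+|\theta_1|^{p-2}\bigr)\,d\theta.
\]
This is finite, since $s<1<p$, and it does not depend on $x$. The term $\Phi(\tau)$ is odd in $z$, so it contributes nothing on an annulus $\e<|z|<1$. The region $|z|\ge1$ contributes a bounded amount, because $\psi$ is bounded. Thus
\[
L_\e(x)=2\int_{|z|>\e}\frac{\Phi\bigl(\psi(x)-\psi(x+z)\bigr)}{|z|^{n+sp}}\,dz
\]
satisfies $|L_\e(x)|\le C_0(n,s,p)$ for $0<|x|<1$ and $0<\e<1$.

Finally, let $\phi\in\ww$ vanish a.e.\ outside $B_1$. Since $\psi$ is bounded and Lipschitz, the integral $\E(\psi,\phi)$ converges absolutely by H\"older's inequality. By symmetry, its part over $\{|x-y|>\e\}$ equals $\int L_\e\phi\,dx$. Letting $\e\to0$ gives \eqref{bump}.
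\end{proof}

\end{document}
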